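\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title{Spherical Manifolds and Quantized Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which volume cycles arise from Connes' equations
$ch_j(e)=0$, $j<m$, when the size of the projector is left free: the only
obstruction lies in cyclic homology. Generic dynamical four-spheres are
therefore solutions, and an isospectral deformation with a fixed point solves
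the equation for the Dirac operator exactly when its volume is an integer.
For ordinary manifolds we show that the size is at least $2^m$, with equality
only for the sphere, and we find in every dimension the admissible volumes in
the problem of Chamseddine, Connes and Mukhanov.
\end{abstract}

\maketitle

\section{Introduction}

Connes \cite{Co} proposed to obtain a manifold of dimension $2m$ from a single
projector $e$. The matrix elements of $e$ are the coordinates. The components
$ch_0(e),\dots,ch_{m-1}(e)$ of the Chern character must vanish identically, as
chains, and $ch_m(e)$ is the volume form. The metric enters through a
polynomial equation relating $e$ to the Dirac operator, which forces the volume
to be an integer. The basic question of this programme is which spaces,
commutative or not, and which volumes occur.

The spheres and their $\theta$-deformations are solutions with projectors of
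size $2^m$, and they satisfy the equation for the Dirac operator
\cite{Co,CL,CDV}. Further solutions come from the three-spheres classified in
\cite{CDV}. Sitarz \cite{Si} let the deformation parameter of the four-sphere
depend on a central coordinate. On these dynamical spheres $ch_1(e)$ is a
boundary but is not zero, and he proposed this weaker condition as a wider
notion of sphere. In another direction, Chamseddine, Connes and Mukhanov
\cite{CCM,CCM2} reached manifolds other than spheres by using two Bott
projectors at once. They introduced the set $q(M)\subset\Z$ of volumes so
obtained and proved that it contains all integers $\geq5$ for a spin
four-manifold, and all large integers in dimensions two and three.

We first answer the basic question for projectors of unrestricted size, over
any $*$-algebra spanned by its unitaries. Apart from two evident symmetries,
the homology class is the only constraint on the first $m+1$ components of the
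Chern character: every cycle in the class is attained exactly after a trivial
projector is added (Theorem~\ref{main}). This is a counterpart, for chains over
a noncommutative algebra, of the realization of exact forms by trivial bundles
with connection \cite{SS}. So the weak equations of \cite{Si} and the strict
equations of \cite{Co} are stably equivalent. It follows that an open dense set
of dynamical spheres solves the strict equations. It also follows that the
isospectral deformation of {\em any} even-dimensional closed connected spin
manifold, by a torus with a fixed point, solves the equation for the Dirac
operator if and only if the volume is an integer (Theorem~\ref{iso}).

We then study the size of the projector over ordinary manifolds. It is at least
$2^m$, and at this size every solution with non-zero volume form is a pull-back
of the Bott projector (Theorem~\ref{rigid}). Thus the Clifford Ansatz of
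\cite{Co,CCM} is forced by the equations. Finally, we decide which manifolds
and volumes are obtained from $k$ Bott projectors (Theorem~\ref{blocks}). The
case $k=2$ computes $q(M)$ in all dimensions: it is $\Z\setminus\{0\}$ if $M$
is a union of two stably parallelizable open sets, and it is empty otherwise.
The first alternative holds for all spin manifolds of dimension at most seven,
and for an oriented four-manifold exactly when its Euler characteristic is even.

\section{Preliminaries}

Let $A$ be a unital $*$-algebra over $\C$. The universal forms, or normalized
Hochschild chains, are $\Omega^n=A\otimes(A/\C)^{\otimes n}$. All tensor
products are algebraic. For $\omega\in\Omega^n$ put
$$
b(\omega\,da)=(-1)^n(\omega a-a\omega),\quad
\kappa(\omega\,da)=(-1)^n da\,\omega,\quad
B\omega=\sum_{i=0}^n\kappa^i d\omega,
$$
with $b=0$ and $\kappa=1$ on $\Omega^0$. We use the harmonic decomposition of
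Cuntz and Quillen.

\begin{lemma}[\cite{CQ}, Section 3]
The operator $\kappa=1-bd-db$ satisfies $(\kappa^n-1)(\kappa^{n+1}-1)=0$ on
$\Omega^n$. Its spectral projection $P$ for the eigenvalue $1$ commutes with
$b$, $d$ and $B$, and $B=(n+1)Pd$ on $\Omega^n$.
\end{lemma}

A chain is {\em harmonic} if it is fixed by $P$. The cohomology of
$(\Omega,d)$ consists of the constants. Hence a harmonic chain killed by $B$ is
a constant if its degree is $0$, and is the image under $B$ of a harmonic chain
otherwise. A chain is {\em real} if it is fixed by the antilinear involution
$$
(a_0\,da_1\cdots da_n)^\dagger=a_0^*\,da_n^*\cdots da_1^*.
$$

Cyclic homology is the homology of
$\Tot_n=\Omega^n\oplus\Omega^{n-2}\oplus\cdots$ with the differential
$\partial=b+B$, where $B$ is omitted on the top component. For an idempotent
$e\in M_q(A)$ set
$$
ch_j(e)=(-1)^j\frac{(2j)!}{j!}\Tr\big((e-\tfrac12)(de)^{2j}\big),\qquad
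\Ch_m(e)=\sum_{j=0}^m ch_j(e).
$$
One has $b\,ch_{j+1}+B\,ch_j=0$, so $\Ch_m(e)$ is a cycle in $\Tot_{2m}$. Its
class is the Chern character of $[e]-\frac q2[1]$, see \cite[8.3]{Lo}. The
chains $ch_j$ are additive under direct sums and change sign under
$e\mapsto1-e$. They are fixed by $\kappa$, because $e-\frac12$ anticommutes
with $de$, so they are harmonic. They are real if $e$ is a {\em projector},
that is, a self-adjoint idempotent.

A projector is a {\em solution in dimension $n=2m$} if
\begin{equation}\label{sph}
ch_j(e)=0\qquad\hbox{for all } j<m.
\end{equation}
Then $ch_m(e)$ is a Hochschild cycle, the {\em volume cycle} of the solution.
For a spectral triple with Dirac operator $D$ and grading $\gamma$, put
$\pi_D(a_0\,da_1\cdots da_n)=a_0[D,a_1]\cdots[D,a_n]$. Connes' equation for $D$ is
\begin{equation}\label{dirac}
\pi_D(ch_m(e))=\rho_m\gamma .
\end{equation}
The constant $\rho_m$ only sets the unit of length and the orientation. We fix
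it in the next lemma.

\subsection{Ordinary manifolds}

Let $M$ be a manifold of dimension $n=2m$. To a chain over $C^\infty(M)$ we
assign a differential form by
$$
\vol(a_0\,da_1\cdots da_n)=\frac1{(2\pi i)^m\,n!}\,
a_0\,da_1\wedge\cdots\wedge da_n .
$$
Thus $\vol(ch_m(e))$ is the top Chern character form of $e$.

\begin{lemma}\label{skew}
If $c=\sum a_0\,da_1\cdots da_n$ is a Hochschild cycle over $C^\infty(M)$, then
the tensor field $\sum a_0\,da_1\otimes\cdots\otimes da_n$ is antisymmetric.
If $M$ is spin, with Dirac operator $D$ and Riemannian volume form $v$, then
$$
\pi_D(c)=\rho_m\,\frac{\vol(c)}{v}\,\gamma,
$$
where $\rho_m\neq0$ depends only on $m$.
\end{lemma}

\begin{proof}
The value of the tensor on vector fields $X_1,\dots,X_n$ is the pairing of $c$
with the cup product of the Hochschild cocycles $X_i$. The cocycle $X\cup X$ is
the coboundary of $-\frac12X^2$. So the value is zero when two consecutive
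fields coincide. The second statement follows, since $[D,a]$ is Clifford
multiplication by $da$, up to a fixed factor.
\end{proof}

For a solution over $C^\infty(M)$, equation (\ref{dirac}) therefore says that
$\vol(ch_m(e))=v$.

\begin{example}[The Bott projector]
Let $\Gamma_0,\dots,\Gamma_n$ be anticommuting self-adjoint involutions of
$\C^{2^m}$. The projector $e_B=\frac12(1+\sum x^\mu\Gamma_\mu)$ over $S^n$ is a
solution \cite[Theorem 1]{CL}. With the appropriate sign of $\Gamma_0$ we have
$\vol(ch_m(e_B))=\alpha$. Here and below, for every $n$, $\alpha$ is the
rotation-invariant volume form on $S^n$ of integral $1$.
\end{example}

\section{Projectors with prescribed Chern character}

In this section $A$ is spanned by its unitaries. This holds for every unital
$*$-subalgebra of a $C^*$-algebra which is stable under holomorphic functional
calculus, since $h\pm i\sqrt{1-h^2}$ is unitary for small $h=h^*$.

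We call a projector {\em trivial} if it has the form $upu^*$, where
$u\in M_{2N}(A)$ is unitary and $p\in M_{2N}(\C)$ is a projector of rank $N$.

\begin{theorem}\label{main}
Let $e$ be a projector over $A$, let $m\geq0$ and let $z\in\Tot_{2m}$. There is
a trivial projector $f$ with
$$
\Ch_m(e\oplus f)=z
$$
if and only if $z$ is a real harmonic cycle homologous to $\Ch_m(e)$.
\end{theorem}

Direct sums give only integer combinations of Chern characters. The first
lemma turns these into real combinations.

\begin{lemma}\label{group}
Let $g$ be a smooth map from $\R^N$ to a finite-dimensional real vector space,
with $g(0)=0$. The subgroup generated by the values of $g$ is their linear span.
\end{lemma}

\begin{proof}
Let $E$ be the span. The directional derivatives of $g$ span $E$, because a
linear form which kills all of them is constant on the image of $g$, hence zero
on it. Choose points $x_i$ and vectors $v_i$ such that the $\partial_{v_i}g(x_i)$
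form a basis of $E$. The map $(t_i)\mapsto\sum_i(g(x_i+t_iv_i)-g(x_i))$ is a
local diffeomorphism at $0$. So the subgroup is open in $E$ and equals $E$.
\end{proof}

The second lemma finds all harmonic boundaries among Taylor coefficients of
Chern characters. Let $k\geq1$ and $a_1,\dots,a_{2k}\in A$. We use matrices of
size $2k$, with matrix units $E_{i,j}$ and indices modulo $2k$. Put
$$
X_i=a_iE_{i,i+1},\qquad p=\sum_{i\ \mathrm{even}}E_{i,i},\qquad
R(z)=\prod_{i=1}^{2k}(1+z_iX_i),
$$
for $z_i\in\C$. Since $X_i^2=0$, the idempotent $f(z)=R(z)pR(z)^{-1}$ is a
polynomial in the $z_i$. Let $y_j$ be the coefficient of $z_1\cdots z_{2k}$ in
$ch_j(f(z))$, and put $y(a_1,\dots,a_{2k})=\sum_jy_j$. This expression is
linear in each $a_i$.

\begin{lemma}\label{taylor}
We have
$$
y(a_1,\dots,a_{2k})=(b+B)\Big(-\frac{(2k)!}{2\,k!}\,
P(a_1\,da_2\cdots da_{2k})+\eta\Big),
$$
where $\eta$ is a sum of harmonic chains of odd degrees less than $2k-1$.
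\end{lemma}

\begin{proof}
All the operators are natural, so we may work in the free algebra on the $a_i$.
It is graded by the length of words, and $y$ has weight $2k$. The chain $y$ is
harmonic and $(b+B)y=0$, because this holds for $\sum_jch_j(f(z))$ for every $z$.

The polynomial $df(z)$ has no constant term. Hence $y_j=0$ for $j>k$, and $y_k$
involves only the constant term $p$ of $f(z)$ and its linear term
$$
\sum_iz_i[X_i,p]=-\sum_i(-1)^iz_iX_i .
$$
The product of the $2k$ signs in this sum is $(-1)^k$, and $p-\frac12$ has
diagonal entries $\frac12(-1)^i$. Therefore
$$
y_k=\frac{(2k)!}{2\,k!}\sum_{i=1}^{2k}(-1)^i\,da_i\,da_{i+1}\cdots da_{i-1}
=-\frac{(2k)!}{2\,k!}\,B(a_1\,da_2\cdots da_{2k}).
$$

Since $BP=B$, subtracting from $y$ the first term in the statement leaves a
harmonic $(b+B)$-cycle of degree at most $2k-2$. Its top component is killed by
$B$. If that component has positive degree, it equals $B\eta'$ with $\eta'$
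harmonic of weight $2k$, and we subtract $(b+B)\eta'$. Repeating this we are
left with a constant. This constant has positive weight, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A trivial projector has the same class in $K_0$ as a scalar projector of half
rank. So its $\Ch_m$ is a boundary, and the conditions are necessary.

Let $V\subset\Tot_{2m}$ be the set of all $\Ch_m(f)$ with $f$ trivial. It is a
group, because direct sums and complements of trivial projectors are trivial.
Let $V_0$ be the sum of the real linear subspaces contained in $V$. Then
$V_0\subset V$, and its elements are real chains.

Suppose that $a_1,\dots,a_{2k}$ are unitary. For $z_i\in\C$ the matrix
$$
U_i=1+\frac{\sin|z_i|}{|z_i|}(z_iX_i-\bar z_iX_i^*)
+(\cos|z_i|-1)(E_{i,i}+E_{i+1,i+1})
$$
is unitary. Put $U=U_1\cdots U_{2k}$. The chain $\Ch_m(UpU^*)$ is a smooth
function of $(z_i)$ with values in a finite-dimensional space, and it vanishes
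at the origin. By Lemma~\ref{group} its values lie in $V_0$. Hence its
derivative $\partial^{2k}/\partial z_1\cdots\partial z_{2k}$ at the origin lies
in $V_0+iV_0$.

At $z_i=0$ we have $U_i=1$, $\partial U_i/\partial z_i=X_i$ and
$\partial U_i^*/\partial z_i=-X_i$. These are also the values for $1+z_iX_i$
and its inverse. By the Leibniz rule the derivative above is the part of
$y(a_1,\dots,a_{2k})$ of degree at most $2m$. By multilinearity this part lies
in $V_0+iV_0$ for arbitrary $a_i\in A$.

Lemma~\ref{taylor} and induction on $k$ now give
$$
\partial(P\Omega^{2k-1})\subset V_0+iV_0,\qquad 1\leq k\leq m+1,
$$
where $\Omega^{2k-1}$ is regarded as a summand of $\Tot_{2m+1}$.

Let $z$ be as in the theorem and write $z-\Ch_m(e)=\partial\xi$. The left side
is harmonic, so it equals $\partial P\xi$ and lies in $V_0+iV_0$. It is also
real, so it lies in $V_0\subset V$.
\end{proof}

\begin{corollary}\label{crit}
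Let $m\geq1$.
\begin{enumerate}
\item A projector $e$ can be completed by a trivial projector to a solution of
\emph{(\ref{sph})} if and only if $\Ch_{m-1}(e)$ is a boundary.
\item A chain $c\in\Omega^{2m}$ is the volume cycle of a solution if and only
if it is a real harmonic Hochschild cycle whose class in $HC_{2m}(A)$ is that
of $\Ch_m(e)$ for some projector $e$.
\end{enumerate}
In both cases the solution can be chosen so that the span of its matrix
elements contains any given finite subset of $A$.
\end{corollary}

\begin{proof}
Apply the theorem with $m-1$ and $z=0$ for (1), and with $m$ and $z=c$ for (2).
For a unitary $u\in A$ the projector
$\frac12\left(\begin{smallmatrix}1&u\\u^*&1\end{smallmatrix}\right)$ is trivial
and all its $ch_j$ vanish. Adding such projectors proves the last statement.
\end{proof}

\section{Deformed manifolds}

\subsection{Dynamical spheres}

Let $\phi$ be a smooth real function on $[-1,1]$. The dynamical sphere of
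\cite{Si} has normal generators $x,y$ and a central self-adjoint generator $t$,
with
$$
xy=\lambda yx,\quad xy^*=\bar\lambda y^*x,\quad xx^*+yy^*+t^2=1,\qquad
\lambda=e^{-i\phi(t)}.
$$
Its instanton is the projector $\frac12(1+s)$, where
$$
s=\begin{pmatrix}t&Q\\Q^*&-t\end{pmatrix},\qquad
Q=\begin{pmatrix}x&y\\-\lambda y^*&x^*\end{pmatrix}.
$$
Let $A$ be a $*$-subalgebra of the universal $C^*$-algebra of these relations
which contains $x$, $y$ and the smooth functions of $t$, and is stable under
holomorphic functional calculus.

\begin{proposition}\label{dyn}
Suppose that the critical points of $\phi$ are non-degenerate and different
from $\pm1$. Then there is a solution over $A$, in dimension four, which
differs from the instanton in $K_0(A)$ by a free module, and whose matrix
elements have $x$, $y$, $t$ in their span.
\end{proposition}

\begin{proof}
We follow the argument of \cite{Si} for $ch_1$. A change of coordinate is
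needed first, so that the argument applies to algebraic tensor products.

Choose an integer $N$ with $|\phi|<\pi N$ and put $p=\tan(\phi/2N)$. Then
$\lambda=\big((1-ip)/(1+ip)\big)^N$. Take a real polynomial $\tilde p$ which is
$C^2$-close to $p$, agrees with it at $\pm1$, and agrees with it to first order
at its critical points. Put $p_\tau=p+\tau(\tilde p-p)$ for $0\leq\tau\leq1$.
The vector field $(p-\tilde p)/p_\tau'$ is smooth and vanishes at $\pm1$. Its
flow $g_\tau$ satisfies $p_\tau\circ g_\tau=p$. Thus $\lambda$ is a rational
function of $g=g_1(t)$.

The function $k=\sqrt{(1-g^2)/(1-t^2)}$ is smooth and positive. Replacing $t$
by $g$ and $Q$ by $kQ$ in $s$ gives a projector $e$, homotopic to the instanton
through the $g_\tau$. Put $Y=ky$. Then $ch_0(e)=0$, and $ch_1(e)$ is a multiple
of the image in $\Omega^2$ of
$$
w=g\wedge Y\wedge Y^*+g\wedge\lambda Y^*\wedge\bar\lambda Y,
$$
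where $\wedge$ denotes the antisymmetrized tensor product.

We regard $w$ as a Hochschild cycle over the smooth commutative algebra $R$
obtained from the polynomial ring $\C[g,Y,Y^*]$ by inverting the numerator and
the denominator of $\lambda$. This algebra maps to $A$. Put $r=YY^*$ and
$\vartheta=\lambda^{-1}d\lambda$. Since $\vartheta$ is a multiple of $dg$, the
differential form of $w$ is
$$
2g\,\vartheta\wedge dr-4r\,\vartheta\wedge dg=-2\,d(gr\vartheta).
$$
The Hochschild--Kostant--Rosenberg isomorphism carries $B$ to the exterior
derivative \cite[2.3, 3.4]{Lo}. Hence $w=B\chi+b\xi$ for some chains $\chi$ and
$\xi$ over $R$. Moreover $b\chi=0$, since $R$ is commutative. So $\Ch_1(e)$ is a
boundary, and Corollary~\ref{crit} applies.
\end{proof}

\subsection{Isospectral deformations}

Let $M$ be a closed connected Riemannian spin manifold of dimension $n=2m$, on
which a torus $\T$ acts by isometries. Let $\theta$ be a real antisymmetric
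form on the dual of its Lie algebra, and put
$\sigma(\mu,\nu)=e^{i\pi\theta(\mu,\nu)}$. If $S$ is an operator on spinors
which is homogeneous of weight $\mu$, let $L(S)$ act on the spinors of weight
$\nu$ as $\sigma(\mu,\nu)S$. For $S$ and $S'$ of weights $\mu$ and $\mu'$ we have
$$
L(S)L(S')=\sigma(\mu,\mu')L(SS'),\quad L(S)^*=L(S^*),\quad
[D,L(S)]=L([D,S]).
$$
The algebra $C^\infty(M_\theta)=L(C^\infty(M))$, with the undeformed $D$ and
$\gamma$, is the isospectral deformation of \cite{CL}. It is the algebra of
invariant smooth functions from $M$ to the smooth noncommutative torus
\cite{CDV}. In particular it is stable under holomorphic functional calculus.

\begin{theorem}\label{iso}
Suppose that $\T$ has a fixed point in $M$, and let $\theta$ be arbitrary. There
is a projector over $C^\infty(M_\theta)$ satisfying \emph{(\ref{sph})} and
\emph{(\ref{dirac})} if and only if the volume of $M$ is an integer.
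\end{theorem}

\begin{proof}
The necessity is the quantization of volume of \cite[Section I]{CL}. By the
index formula there, the volume is, up to sign, the pairing of $D$ with
$[e]-\frac q2[1]$. The size $q$ is even, because $\Tr e=q/2$ and the fixed point
is a character of $C^\infty(M_\theta)$.

Conversely, suppose that the Riemannian volume form $v$ has integral
$N\in\Z$. We construct a volume cycle on $M$ and transport it to $M_\theta$.

{\em Transport of chains.} Let $\Omega_0$ be the span of the chains
$a_0\,da_1\cdots da_r$ over $C^\infty(M)$ in which the $a_i$ are homogeneous,
with weights $\mu_i$ of sum zero. On $\Omega_0$ define
$$
\Theta(a_0\,da_1\cdots da_r)=\prod_{i<j}\sigma(\mu_i,\mu_j)^{-1}\;
L(a_0)\,dL(a_1)\cdots dL(a_r).
$$
The phase is invariant under cyclic permutations, because
$\sigma(\mu,-\mu)=1$. Reversing the order of the weights conjugates it. With the
rules for $L$, this shows that $\Theta$ commutes with $b$, $d$ and $\dagger$,
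hence with $\kappa$, $B$ and $P$. Also $\pi_D\Theta=\pi_D$, since $L$ fixes the
operators of weight zero.

{\em A degenerate solution.} Let $o$ be a fixed point, and let $S^n$ be the unit
sphere of $T_oM\oplus\R$. Collapsing the complement of a small ball about $o$
gives a smooth equivariant map $\psi:M\to S^n$ of degree one. The projector
$e_0=\psi^*e_B$ is a solution. In a weight basis of the spin representation,
with weights $\nu_i$, its entry $(e_0)_{ij}$ is homogeneous of weight
$\nu_i-\nu_j$. As in \cite{CDV}, put
$$
(\tilde e_0)_{ij}=\sigma(\nu_i,\nu_j)^{-1}L((e_0)_{ij}).
$$
The identity
$$
\sigma(\nu_i-\nu_j,\nu_j-\nu_l)
=\sigma(\nu_i,\nu_j)\,\sigma(\nu_j,\nu_l)\,\sigma(\nu_i,\nu_l)^{-1}
$$
shows that $\tilde e_0$ is a projector and that
$\Ch_m(\tilde e_0)=\Theta\Ch_m(e_0)$.

{\em The volume cycle.} Write $v-N\psi^*\alpha=d\beta$, with $\beta$ real and
invariant. By the equivariant embedding theorem \cite{Mos}, the differentials
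of finitely many homogeneous functions span the complexified cotangent bundle.
Averaging over $\T$, we get a finite sum
$$
\beta=\sum f\,dx_1\wedge\cdots\wedge dx_{n-1},
$$
in each term of which the functions are homogeneous, of total weight zero. We
may take this sum to be stable under complex conjugation. Put
$$
\xi=\sum\sum_{\pi\in S_{n-1}}\mathrm{sgn}(\pi)\,
f\,dx_{\pi(1)}\cdots dx_{\pi(n-1)}\in\Omega_0 .
$$
Then $b\xi=0$, and $B\xi$ is the sum of the antisymmetrizations of the chains
$df\,dx_1\cdots dx_{n-1}$. Consequently $(B\xi)^\dagger=(-1)^mB\xi$ and
$\vol(B\xi)=(2\pi i)^{-m}d\beta$. So
$$
c=N\,ch_m(e_0)+(2\pi i)^mB\xi
$$
is a real harmonic Hochschild cycle in $\Omega_0$ with $\vol(c)=v$. It differs
from $N\Ch_m(e_0)$ by $(2\pi i)^m\partial\xi$.

Thus $\Theta c$ is a real harmonic cycle homologous to
$\Ch_m(\tilde e_0^{\,\oplus N})$. By Theorem~\ref{main} it is the volume cycle
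of a solution $e$ over $C^\infty(M_\theta)$. Finally
$\pi_D(ch_m(e))=\pi_D(c)=\rho_m\gamma$ by Lemma~\ref{skew}.
\end{proof}

A fixed point exists whenever the Euler characteristic is not zero. The
hypothesis cannot simply be omitted.

\begin{example}[The noncommutative torus]
A projector over the two-torus $T^2_\theta$ with Chern number $k$ has trace
$\pm k\theta$ modulo $\Z$ \cite{Co80,PV}. If $\theta$ is irrational and
$ch_0(e)=0$, then $k=0$. So (\ref{sph}) and (\ref{dirac}) have no solution of
any size.
\end{example}

\section{The smallest projectors}

From now on the algebra is $C^\infty(M)$, and we ask how small a solution can be.

\begin{theorem}\label{rigid}
Let $M$ have dimension $n=2m$, and let $e\in M_q(C^\infty(M))$ be a solution
such that $\vol(ch_m(e))$ is not identically zero. Then $q\geq2^m$. If $q=2^m$,
then $e$ is conjugate by a constant unitary matrix to $\psi^*e_B$, for a smooth
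map $\psi:M\to S^n$.
\end{theorem}

\begin{proof}
Put $S=2e-1$ and choose a point $o$ at which the volume form is not zero. In
local coordinates let
$$
s=S(o),\qquad a_i=\partial_iS(o),\qquad a_{ij}=\partial_i\partial_jS(o).
$$
Differentiating $S^2=1$ gives
\begin{equation}\label{anti}
sa_i+a_is=0,\qquad a_ia_j+a_ja_i=-(sa_{ij}+a_{ij}s).
\end{equation}
Let $W\subset M_q(\C)$ be the span of the differences $S(x)-s$. It contains the
$a_i$ and the $a_{ij}$. Its elements are values on $S$ of linear forms that kill
the constants. So (\ref{sph}) gives
\begin{equation}\label{traces}
\Tr(w_0w_1\cdots w_{2j})=0\quad\hbox{for }
j<m,\ w_0\in W+\C s,\ w_1,\dots,w_{2j}\in W.
\end{equation}

For $I\subset\{1,\dots,n\}$ let $a_I$ be the product of the $a_i$, $i\in I$, in
increasing order. Consider the bilinear form $(X,Y)=\Tr(sXY)$. A matrix which
anticommutes with $s$ is traceless. Together with (\ref{traces}) this shows that
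$(a_I,a_J)=0$ for $|I|+|J|<n$. By Lemma~\ref{skew},
$\Tr(s\,a_{i_1}\cdots a_{i_n})$ is antisymmetric in the indices, and it is not
identically zero by the choice of $o$. Hence, for $|I|+|J|=n$, we have
$(a_I,a_J)\neq0$ exactly when $J$ is the complement $I^c$. It follows that
\begin{equation}\label{lead}
\Big(\sum_Kc_Ka_K,\;a_{I^c}\Big)\neq0
\end{equation}
whenever $I$ has maximal size among the sets with $c_I\neq0$. So the $2^n$
matrices $a_I$ are linearly independent, and $q\geq2^m$.

Now let $q=2^m$, so that the $a_I$ form a basis. By (\ref{lead}), if
$(X,a_J)=0$ for all $|J|<n-k$, then $X$ is a combination of the $a_I$ with
$|I|\leq k$. Take $w\in W$ and write $w=w_++w_-$, where $w_+$ commutes and
$w_-$ anticommutes with $s$.

The number $(w_-,a_J)$ is zero for $|J|$ even. For $|J|$ odd it equals
$\Tr(swa_J)$, which vanishes by (\ref{traces}) if $|J|\leq n-3$. Hence $w_-$ is
a combination of $1$ and the $a_i$. As it anticommutes with $s$, it is a
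combination of the $a_i$ alone.

The number $(sw_+,a_J)$ is zero for $|J|$ odd. For $|J|$ even it equals
$\Tr(wa_J)$, which vanishes if $|J|\leq n-2$. Hence $sw_+$ is a scalar.

Thus $W$ lies in the span of $s,a_1,\dots,a_n$, and $sw+ws$ is a scalar for all
$w\in W$. Taking $w=a_{ij}$ in (\ref{anti}), we see that all anticommutators of
the independent self-adjoint matrices $s,a_1,\dots,a_n$ are scalars. A basis
$\Gamma_0,\dots,\Gamma_n$ of their real span, orthonormal for the normalized
trace, therefore consists of anticommuting involutions. All values of $S$ lie
in this span, so $S=\sum\psi^\mu\Gamma_\mu$ with $\sum(\psi^\mu)^2=1$. Up to the
sign of $\Gamma_0$, such a system of size $2^m$ is unique up to unitary
conjugation.
\end{proof}

\begin{corollary}
A closed connected manifold of dimension $2m$ has a solution of size $2^m$ with
nowhere vanishing volume form only if it is diffeomorphic to $S^{2m}$. The
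volume is then $1$.
\end{corollary}

\begin{proof}
The volume form is $\psi^*\alpha$, so $\psi$ is a covering of the sphere.
\end{proof}

\section{Sums of Bott projectors}

For maps $\psi_1,\dots,\psi_k:M\to S^{2m}$, the projector
$\bigoplus\psi_i^*e_B$ is a solution of size $k2^m$ with volume form
$\sum\psi_i^*\alpha$. We now decide when this form can be prescribed. The
question makes sense in any dimension. In this section $M$ is a closed
connected oriented manifold of dimension $n\geq2$, and $v$ is a positive volume
form on it.

\begin{theorem}\label{blocks}
Let $k\geq2$ and $d_1,\dots,d_k\in\Z$. There are smooth maps $\psi_i:M\to S^n$
of degrees $d_i$ with
$$
\psi_1^*\alpha+\cdots+\psi_k^*\alpha=v
$$
if and only if $\int_Mv=\sum d_i$ and $M$ is a union of $k$ open sets over each
of which $TM$ is stably trivial.
\end{theorem}

We use two classical results.
\begin{itemize}
\item A connected non-compact $n$-manifold with stably trivial tangent bundle is
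parallelizable, and it immerses in $\R^n$ \cite{Hi,Po}.
\item If two positive volume forms on a connected manifold differ by a compactly
supported form of integral zero, then a compactly supported diffeomorphism,
isotopic to the identity, carries one to the other (Moser's method \cite{Mo}).
\end{itemize}
Both are also used in \cite{CCM}, where a small immersion corrects a ramified
covering of the sphere. We do not use ramified coverings of $S^n$ by $M$.
Instead we insert poles into an immersion and spread the volume which they carry.

\begin{lemma}\label{poles}
Let $U\neq M$ be a connected open set over which $TM$ is stably trivial. Let
$\eta\geq0$ be an $n$-form with compact support in $U$, and let $\epsilon>0$.
\begin{enumerate}
\item For every integer $d>\int\eta$ there is a map $\psi:M\to S^n$ of degree
$d$ with $\psi^*\alpha\geq\eta-\epsilon v$.
\item For every closed ball $K\subset U\setminus\supp\eta$ there is a map
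$g:M\to\R^n$ which vanishes on a smaller ball in $K$ and satisfies
$g^*dx\geq\eta-\epsilon v$ outside $K$. Here $dx$ is the Euclidean volume form.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $d$ points of $U\setminus\supp\eta$ in case (1), and one interior point
of $K$ in case (2). We call them poles. Cutting off an immersion of $U$, we get
a smooth map $f:M\to\R^n$ with positive Jacobian on a connected open set $U'$
which contains $\supp\eta$ and the poles.

Near a pole $o$ use $x=f-f(o)$ as a coordinate, and put
$\bar x=(x_1,\dots,x_{n-1},-x_n)$. Add to $f$ the term
$r^2\chi(x)\,\bar x/|x|^2$, where $\chi$ is a cut-off function equal to $1$ near
$0$ and $r$ is small. Call the result $F$. Where $\chi$ is not locally equal to
$1$, the new term is $C^1$-small and the Jacobian stays positive. Elsewhere
$$
dF=1+c\,O,\qquad c=r^2/|x|^2,
$$
where $O$ is the product of the reflections along $x$ and along the last axis.
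This is a plane rotation through twice the angle between these directions. If
$\tau$ is the angle of the rotation, then
$$
\det dF=(1+c)^{n-2}\,|1+ce^{i\tau}|^2 .
$$
This is positive except on the $(n-2)$-sphere $|x|=r$, $x_n=0$.

For $G=F-f(o)$ we have near the pole
$$
\frac G{|G|^2}=\frac{|x|^2x+r^2\bar x}{|x|^4+2r^2\langle x,\bar x\rangle+r^4}.
$$
So $F$ extends to a smooth map $M\to S^n=\R^n\cup\{\infty\}$, which is an
orientation-preserving local diffeomorphism at each pole. The poles are the
only preimages of $\infty$. Hence the degree of $F$ is their number.

Let $U''$ be $U'$ with the poles and the small $(n-2)$-spheres removed. It is
connected, because what is removed has codimension at least two. For small $r$
it contains $\supp\eta$.

For $\delta>0$ put $\omega=(\delta F)^*\alpha$ in case (1), and
$\omega=(\delta F)^*dx$, away from the pole, in case (2). This form is positive
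on $U''$. Outside any fixed neighbourhood of the poles it is $O(\delta^n)$. As
$\delta\to0$, the integral $\int_{U''}\omega$ tends to $d$ in case (1). It is
infinite in case (2). Fix $\delta$ so small that $\omega\geq-\epsilon v$ and
$\int_{U''}\omega>\int\eta$.

Choose a function $0\leq\zeta<1$, with compact support in $U''$, such that
$\int\zeta\omega=\int\eta$. By Moser's method there is a diffeomorphism $h$,
with compact support in $U''$, such that
$$
h^*\omega=(1-\zeta)\omega+\eta\geq\eta-\epsilon v .
$$
In case (1) take $\psi=\delta F\circ h$. In case (2) multiply $\delta F\circ h$
by a function which vanishes near the pole and equals $1$ outside $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blocks}]
If the maps exist, the open sets $\{\psi_i^*\alpha>0\}$ cover $M$. On the $i$-th
of them $TM\cong\psi_i^*TS^n$ is stably trivial. The condition on the integral
is clear.

Conversely, let $U_1,\dots,U_k$ be a cover as in the statement. We first improve
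it. Triangulate $M$ so finely that every simplex lies in some $U_i$. An oriented
stable trivialization over the simplices contained in $U_i$ extends over the
whole $1$-skeleton. So we may replace $U_i$ by a regular neighbourhood of the
union of these simplices and the $1$-skeleton. The new sets are connected and
have a common point. Removing $k$ distinct points of the intersection, one from
each set, we may also assume that $U_i\neq M$. Fix a closed ball
$K\subset\bigcap U_i$.

Let $I_+=\{i:d_i>0\}$ and $I_-=\{i:d_i\leq0\}$, and put
$d_\pm=\sum_{i\in I_\pm}|d_i|$. Then $d_+>d_-$. Choose a partition of unity
$\chi_i$, subordinate to the cover, such that near $K$
$$
\chi_i=d_i/d_+\quad(i\in I_+),\qquad\chi_i=0\quad(i\in I_-).
$$

For $i\in I_-$, Lemma~\ref{poles}(2) gives $g_i:M\to\R^n$ with
$$
g_i^*dx\geq\Big(\chi_i-\frac1{2k}\Big)v\quad\hbox{outside }K.
$$
Choose $C\geq0$ with $\sum_{I_-}g_i^*dx\geq-Cv$ on $K$. Let $\iota$ be a map
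from a neighbourhood of $0\in\R^n$ to $S^n$ with $\iota^*\alpha=dx$. For small
$\delta>0$ the map $\iota(\delta g_i)$ is defined, and it is constant on a ball
in $K$. In this ball insert $|d_i|$ disjoint radial collapse maps onto $S^n$,
each of degree $-1$ and with non-positive Jacobian. We obtain a map $\psi_i$ of
degree $d_i$ with
$$
\psi_i^*\alpha=\delta^ng_i^*dx-\nu_i .
$$
Here $\nu_i\geq0$ is supported in $K$, has integral $|d_i|$, and does not depend
on $\delta$. Put $\nu=\sum_{I_-}\nu_i$.

For $i\in I_+$ put $\eta_i=\chi_i\big(\nu+\delta^n(C+1)v\big)$. Its integral is
$d_id_-/d_++O(\delta^n)$, which is less than $d_i$ for small $\delta$.
Lemma~\ref{poles}(1) gives a map $\psi_i$ of degree $d_i$ with
$$
\psi_i^*\alpha\geq\eta_i-\frac{\delta^n}{2k}\,v .
$$

Add the $k$ forms. On $K$ we have $\sum_{I_+}\chi_i=1$, so the terms with $\nu$
cancel and the term with $C$ compensates the $g_i$. Outside $K$ we have $\nu=0$
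and $\sum\chi_i=1$. In both cases
$$
\sum_i\psi_i^*\alpha\geq\tfrac12\,\delta^nv>0 .
$$
This positive form has the same integral as $v$. Composing all the $\psi_i$
with one diffeomorphism, given by Moser's method, makes it equal to $v$.
\end{proof}

\subsection{The quanta of geometry}

In \cite{CCM} the set $q(M)$ is defined as the set of the numbers
$\deg\psi_1+\deg\psi_2$, taken over all pairs of maps for which
$\psi_1^*\alpha+\psi_2^*\alpha$ vanishes nowhere. It is shown there that a spin
four-manifold solves the two-sided higher Heisenberg equation exactly when its
normalized volume lies in $q(M)$. The necessary condition $w_2^2=0$, due to
Sikorav and S\'evennec, is also recorded there.

\begin{corollary}\label{quanta}
If $M$ is a union of two open sets over which $TM$ is stably trivial, then
$q(M)=\Z\setminus\{0\}$. Otherwise $q(M)$ is empty. The first alternative holds:
\begin{enumerate}
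\item for all $M$ of dimension $2$ or $3$;
\item in dimension $4$, if and only if the Euler characteristic is even;
\item for all spin manifolds of dimension at most $7$;
\item for a spin manifold of dimension $8$, if and only if $p_1^2=0$.
\end{enumerate}
In particular, a spin four-manifold solves the two-sided equation if and only
if its normalized volume is a positive integer.
\end{corollary}

\begin{proof}
The dichotomy is Theorem~\ref{blocks} for $k=2$. Negative values are obtained by
composing both maps with a reflection.

For the rest we use the theory of Schwarz \cite{Sc}. A principal $G$-bundle is
trivial over the members of a cover by $k$ open sets if and only if its $k$-fold
fibrewise join has a section. If $G$ is $(r-1)$-connected, the fibre of the join
is $(k(r+1)-2)$-connected. For $k=2$ the first obstruction is, up to sign, the
cup square of the first obstruction of the bundle. It lies in
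$H^{2r+2}(M;\pi_r(G)\otimes\pi_r(G))$.

Apply this to the stable frame bundle, with $G=SO(N)$ and $r=1$. There is no
obstruction for $n\leq3$. For $n=4$ the only one is $w_2^2$, whose value on $M$
is the Euler characteristic modulo $2$.

For a spin manifold take $G=Spin(N)$ and $r=3$. There is no obstruction for
$n\leq7$, and for $n=8$ the only one is $(p_1/2)^2$. Conversely, if $p_1$
vanishes on two open sets which cover $M$, then $p_1^2=0$.
\end{proof}

For example, $\C P^2\#\C P^2$ has solutions of every positive integral volume,
although it is not spin. The quaternionic projective plane is spin and has none.

\begin{corollary}
Let $n=2m$. Every volume form on $M$ whose integral is a positive integer is the
volume form of a solution of size $(m+1)2^m$. For $m\geq2$ the matrix elements
can be chosen to embed $M$.
\end{corollary}

\begin{proof}
For $G=SO(N)$ and $k=m+1$ the fibre of the join is $2m$-connected, so
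Theorem~\ref{blocks} applies. If $k\geq3$, a small perturbation of
$(\psi_1,\dots,\psi_k)$ is an embedding in $(S^n)^k$. The sum of the forms stays
positive, and Moser's method restores it to $v$.
\end{proof}

\section{Conclusions}

When the size of the projector is free, the vanishing of the lower components of
the Chern character as chains is no stronger than their vanishing in cyclic
homology. The property which singles out the spheres among ordinary manifolds
is the size $2^m$. Two blocks of this size already give every spin four-manifold
with every integral volume.

Several questions are not settled here. The proof of Theorem~\ref{main} gives
no useful bound on the size of the trivial summand, and we have not treated the
equations for unitaries in odd dimensions. Proposition~\ref{dyn} leaves out the
degenerate functions $\phi$, and it makes no statement about Dirac operators on
dynamical spheres. Finally, Theorem~\ref{blocks} concerns sums of Bott
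projectors. We do not know whether other solutions can be smaller, for instance
whether a closed four-manifold other than the sphere has a solution of size six
with nowhere vanishing volume form.

\begin{thebibliography}{99}

\bibitem{CCM} A.~H. Chamseddine, A. Connes, V. Mukhanov,
{\em Geometry and the quantum: basics}, JHEP 12 (2014) 098, arXiv:1411.0977.

\bibitem{CCM2} A.~H. Chamseddine, A. Connes, V. Mukhanov,
{\em Quanta of geometry: noncommutative aspects},
Phys. Rev. Lett. 114 (2015) 091302, arXiv:1409.2471.

\bibitem{Co80} A. Connes, {\em $C^*$-alg\`ebres et g\'eom\'etrie
diff\'erentielle}, C. R. Acad. Sci. Paris 290 (1980) 599--604.

\bibitem{Co} A. Connes, {\em A short survey of noncommutative geometry},
J. Math. Phys. 41 (2000) 3832--3866, hep-th/0003006.

\bibitem{CDV} A. Connes, M. Dubois-Violette, {\em Noncommutative
finite-dimensional manifolds. I. Spherical manifolds and related examples},
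Comm. Math. Phys. 230 (2002) 539--579, math/0107070.

\bibitem{CL} A. Connes, G. Landi, {\em Noncommutative manifolds, the instanton
algebra and isospectral deformations}, Comm. Math. Phys. 221 (2001) 141--159,
math/0011194.

\bibitem{CQ} J. Cuntz, D. Quillen, {\em Cyclic homology and nonsingularity},
J. Amer. Math. Soc. 8 (1995) 373--442.

\bibitem{Hi} M.~W. Hirsch, {\em On imbedding differentiable manifolds in
euclidean space}, Ann. of Math. 73 (1961) 566--571.

\bibitem{Lo} J.-L. Loday, {\em Cyclic Homology}, Springer, 1992.

\bibitem{Mo} J. Moser, {\em On the volume elements on a manifold},
Trans. Amer. Math. Soc. 120 (1965) 286--294.

\bibitem{Mos} G.~D. Mostow, {\em Equivariant embeddings in Euclidean space},
Ann. of Math. 65 (1957) 432--446.

\bibitem{PV} M. Pimsner, D. Voiculescu, {\em Exact sequences for $K$-groups and
Ext-groups of certain cross-product $C^*$-algebras},
J. Operator Theory 4 (1980) 93--118.

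\bibitem{Po} V. Po\'enaru, {\em Sur la th\'eorie des immersions},
Topology 1 (1962) 81--100.

\bibitem{Sc} A.~S. Schwarz, {\em The genus of a fiber space},
Amer. Math. Soc. Transl. (2) 55 (1966) 49--140.

\bibitem{SS} J. Simons, D. Sullivan, {\em Structured vector bundles define
differential $K$-theory}, in: Quanta of Maths, Clay Math. Proc. 11 (2010)
579--599.

\bibitem{Si} A. Sitarz, {\em Dynamical noncommutative spheres},
Comm. Math. Phys. 241 (2003) 161--175, math-ph/0112042.

\end{thebibliography}

\end{document}
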